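# Exact Critical Exponents of Reflection-Symmetric Branching Annihilating Random Walks

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** We introduce a reflection-symmetric, two-offspring Branching Annihilating Random Walk with finite annihilation rate, and locate its phase transition exactly. Its generator commutes with a nilpotent operator that adds one site to the lattice and changes the parity of the particle number. This supersymmetry determines the survival probability and the full stationary distribution of the particle number on odd rings. It gives $p_c=1/2$, $\eta=0$, $\beta=1$, the finite-size exponent $\nu_\perp=2$, and the inequality $z\ge4\delta$. We then prove that every finite set of local moves on the same configurations is contained in a symmetric model with this supersymmetry. The same exponents and scaling function therefore hold in an infinite-dimensional family of models, which includes every even number of offspring.

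PACS: 64.60.-i, 02.50.-r, 05.70.Ln, 82.20.Mj

## Introduction

Continuous transitions into an absorbing state usually fall in the class of directed percolation [1,2]. The best-known exception in one dimension is the parity-conserving (PC) class. It appears in cellular automata [3], kinetic Ising models [4], monomer-dimer models [5], and Branching Annihilating Walks (BAW's) [6,7],
$$A+A\to0,\qquad A\to(1+n)A, \tag{1}$$
with even $n$.

The $n=2$ BAW with instantaneous annihilation has no active phase [8]. Zhong and ben-Avraham [9] simulated it with a finite reaction rate. They found $\delta=0.286(2)$, $\eta=0.000(1)$, $z=1.147(4)$ and $\beta=0.922(5)$, and concluded that $n=2$ and $n=4$ belong to one class. Following Jensen [7], they proposed searching for an analytical solution.

The estimate of $\beta$ has since changed. Inui and Tretyakov [10] suggested $\beta=1$ from series expansions, and Park [11] measured $1.020(5)$. Grassberger's recent simulations [12] give $\beta=1.000$ and $\eta=0.0000(1)$. Field theory [13] and nonperturbative renormalization [14] have not produced these values exactly.

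Exact work has provided duality relations [15], and proofs that some variants have two phases [16]. Closest to our results is the work of Swart and Vrbenský [17]. From simulations of a totally asymmetric model, the one-sided rebellious voter model, they conjectured closed formulas that imply $\beta=1$.

Here we prove $\eta=0$, $\beta=1$ and $\nu_\perp=2$ for a BAW that has left-right symmetry, like the models simulated in [9,11,12]. We also prove that these values persist in a large family containing every even $n$. The tool is a supersymmetry that changes the length of the lattice. Symmetries of this kind are known in quantum spin chains [18,19] and in a dissipative exclusion process [20], and we borrow the idea from there. We have not found the particular operator, or its use at an absorbing transition, in the literature.

## The model

Each site of a one-dimensional lattice holds at most one particle. At unit rate, each particle picks a direction at random. With probability $1-p$ it tries to diffuse: if the adjacent site is occupied the two particles annihilate, and otherwise it jumps two sites. With probability $p$ it tries to branch: if the adjacent site is empty it places offspring on the next two sites, and otherwise nothing happens.

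We use configurations in which all gaps between consecutive particles have even length. The rules preserve this property. It holds for a single particle, for an adjacent pair, and for the full lattice. On the infinite line we take finitely many particles.

Write $A$ for a particle and $D$ for two consecutive empty sites. A configuration is then a tiling by monomers $A$ and dimers $D$, and the two pure dimer tilings are equivalent absorbing states. The rules become
$$
\begin{aligned}
AD\Rightarrow DA,\quad DA\Rightarrow AD&\qquad\text{at rate }(1-p)/2,\\
AA\Rightarrow D&\qquad\text{at rate }1-p,\\
AD\Rightarrow AAA,\quad DA\Rightarrow AAA&\qquad\text{at rate }p/2.
\end{aligned}\tag{2}
$$
Without the first line this is the model of [10]. Throughout, $0<p<1$ and
$$r=(1-p)/p .$$

**General moves.** Let $|w|$ be the number of sites covered by a word $w$ in $A$ and $D$, and let $N(w)$ be its number of particles. These two numbers have the same parity.

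A *move* $u\Rightarrow v$ of length $m$ consists of a source $u$, containing at least one $A$, and a target $v$, with $|u|=|v|=m$. Every move conserves parity.

For a linear combination $V$ of words of length $|u|$, let $[u\to V]$ be the operator that replaces $u$ by $V$, summed over all occurrences of $u$. The generator of the move $u\Rightarrow v$ is $[u\to v-u]$. If $V=\sum c_vv$ has *zero sum*, $\sum c_v=0$, then $[u\to V]$ is the combination of the moves $u\Rightarrow v$ with coefficients $c_v$.

For combinations of moves, $G\ge G'$ means that every transition rate of $G$ is at least that of $G'$. Rings are always taken longer than all the words that define the model.

**The supersymmetry.** Define $Q$ on words by
$$QA=AA-rD,\qquad QD=0,\qquad Q(xy)=(Qx)y+(-1)^{|x|}x(Qy). \tag{3}$$
Equivalently,
$$Qw=\sum_{j=1}^{N(w)}(-1)^{j-1}\big(w_j^{AA}-r\,w_j^{D}\big), \tag{4}$$
where the $j$th particle of $w$ is replaced by $AA$ or by $D$. The coefficients of $Qw$ add up to $1-r$ if $|w|$ is odd, and to $0$ if $|w|$ is even.

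Let $s$ be a word containing an $A$, and let $V$ be a zero-sum combination of words of length $|s|-1$. Put
$$K(s,V)=[s\to QV]+\sum_u\langle s|Q|u\rangle\,[u\to V]-a\,[s\to AV]-b\,(-1)^{|s|}[s\to VA]. \tag{5}$$
Here $\langle s|Q|u\rangle$ is the coefficient of $s$ in $Qu$. We set $a=1$ if $s$ begins with $A$, and $b=1$ if $s$ ends with $A$; otherwise they are zero. Every replacement in Eq. (5) has zero sum, so $K(s,V)$ is a combination of moves.

We call a finite linear combination of such operators *$Q$-exact*. Since $Q(AA)=r(AD-DA)$,
$$K(AD,D-AA)=r[AD\to DA-AD]+r[AA\to D-AA]+[AD\to AAA-AD]. \tag{6}$$
Its mirror image is $K(DA,AA-D)$. The generator $G_0$ of the model (2) is $p/2$ times the sum of these two operators, so it is $Q$-exact.

A **solvable model** is a $Q$-exact operator $G$ with $G\ge\epsilon G_0$ for some $\epsilon>0$. Thus $G$ is a Markov generator that allows all the moves (2).

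To let $Q$ act on configurations, we identify translates. On the line this means $Dw\equiv wD\equiv w$, and we denote the empty state by $\emptyset$. On a ring of $L$ sites we impose
$$xy\equiv(-1)^{(L-1)|x|}\,yx . \tag{7}$$
A ring configuration is represented by $(-1)^{(L-1)i}$ times the word read from any site $i$ at which a letter starts. Moves act consistently with these identifications.

**Lemma.** *On the line and on rings, every $Q$-exact operator $G$ satisfies $GQ=QG$.*

*Proof.* Let $T$ replace $xsy$ by $(-1)^{|x|}xVy$, summed over all occurrences of $s$. On the line we first pad the word with $D$'s. On a ring we cut outside the occurrence. The result does not depend on the cut, because the factor $(-1)^{|x|}$ compensates for the change of $L$ by one in Eq. (7). For the same reason $Q$ is well defined.

By Eq. (3), $Q^2$ obeys the ordinary product rule, with $Q^2A=r(AD-DA)$ and $Q^2D=0$. Hence
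$$Q^2w=r(wD-Dw)\equiv0 .$$

Now expand $QT+TQ$. Terms in which the two replacements are disjoint cancel in pairs, since the left replacement reverses the sign of the right one. Four kinds of terms remain:

1. $Q$ acts inside the $V$ produced by $T$.
2. $T$ acts on an occurrence of $s$ that contains all the letters produced by $Q$.
3. $Q$ doubles an $A$, and $s$ begins at the second copy. The relative sign is $-1$.
4. $Q$ doubles an $A$, and $s$ ends at the first copy. The relative sign is $(-1)^{|s|-1}$.

These are the four terms of Eq. (5). Thus $K(s,V)=QT+TQ$, and $KQ=QTQ=QK$. ∎

## Results

We first locate the transition by epidemic analysis on the line. The subscripts 1 and 2 denote runs started from $A$ and from $AA$. Let $P(t)$ be the survival probability of the seed $AA$. Let $\langle R^2(t)\rangle$ be the mean square distance from the origin to the farthest particle, averaged over its surviving runs. At criticality the exponents are defined by
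$$P(t)\sim t^{-\delta},\qquad\langle N(t)\rangle_2\sim t^{\eta},\qquad\langle R^2(t)\rangle\sim t^{z}. \tag{8}$$
Finally, let $q(t)={\rm Prob}_1[N(t)=1]$.

**Theorem 1.** *The following hold in every solvable model.*

*(a) The transition is at $p_c=1/2$, and*
$$P(\infty)=\max\Big(0,\frac{2p-1}{p}\Big). \tag{9}$$

*(b) For $p<1/2$, ${\rm Prob}_1[N(t)=2k+1]\to(1-1/r)\,r^{-k}$ as $t\to\infty$. This limit law has mean $1/(1-2p)$.*

*(c) For $p=1/2$ and all $t\ge0$,*
$$\langle N(t)\rangle_2=2,\qquad q(t)=P(t),\qquad\langle R^2(t)\rangle\ge\tfrac14P(t)^{-4}. \tag{10}$$
*Hence $\eta=0$, and $z\ge4\delta$ whenever these two exponents exist.*

*Proof.* Let $\ell(w)$ be the number of sites from the first particle to the last, inclusive. The total jump rate is at most a constant times $\ell$, and each jump increases $\ell$ by a bounded amount. Comparison with a linear birth process shows that there is no explosion. It also bounds every moment of $\ell$, on bounded time intervals, by a polynomial in its initial value.

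Let $f$ be bounded by a polynomial in $\ell$, and extend it linearly. Let $f_\tau(w)$ be the mean of $f$ after a time $t-\tau$, starting from $w$. This function is polynomially bounded and solves the backward equation. By the Lemma, so does $w\mapsto f_\tau(Qw)$. Dynkin's formula then shows that $\langle f_\tau(Qw_\tau)\rangle_1$ is independent of $\tau$. Comparing $\tau=0$ with $\tau=t$ gives
$$\langle f(w_t)\rangle_2=r f(\emptyset)+\langle f(Qw_t)\rangle_1 . \tag{11}$$

(a) Take $f$ to be the indicator of $\emptyset$. Then $f(Qw)=-r$ if $w=A$, and it vanishes for all other odd states. So
$$P(t)=1-r+r\,q(t). \tag{12}$$
Since $P$ is nonincreasing, $q(\infty)$ exists. If $q(\infty)=0$, then $P(\infty)=1-r$, which requires $r\le1$.

Suppose instead that $q(\infty)>0$. Every odd state can be reduced to $A$ by hops and annihilations, so the chain started from $A$ is irreducible on the states it can reach. Since $q(\infty)>0$, it is positive recurrent. Therefore ${\rm Prob}_1[\ell\ge M]\to0$ as $M\to\infty$, uniformly in $t$.

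Consider Eq. (4) for an odd state with $N\ge3$. All doublings, and all replacements of interior particles, give states of span $\ell+1$. Their coefficients add up to $1+r$. The two remaining terms have the negative coefficient $-r$. For $N=1$ we have $QA=AA-r\emptyset$. Taking $f$ to be the indicator of $\ell>M$, we obtain
$${\rm Prob}_2[\ell>M]\le(1+r)\,{\rm Prob}_1[\ell\ge M].$$
The finitely many nonempty even states with $\ell\le M$ are transient, because each leads to $\emptyset$. Letting $t\to\infty$ and then $M\to\infty$ gives $P(\infty)=0$. By Eq. (12), $q(\infty)=1-1/r$, which requires $r>1$.

The two cases therefore correspond exactly to $r\le1$ and $r>1$. This proves Eq. (9).

(b) For $k\ge1$, Eq. (11) gives
$${\rm Prob}_2[N=2k]={\rm Prob}_1[N=2k-1]-r\,{\rm Prob}_1[N=2k+1].$$
For $r>1$ the left side tends to zero and $q(t)\to1-1/r$. The claim follows by induction on $k$.

(c) Put $r=1$. Then Eq. (12) reads $q=P$. For $f=N$ and odd $w$, Eq. (4) gives $f(Qw)=(N+1)-(N-1)=2$, so $\langle N\rangle_2=2$. For $f=N^2$ it gives $f(Qw)=4N$.

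For an even state with particles at $x_1<x_2<\cdots$, let $X=\sum_i(x_{2i}-x_{2i-1})$. The state $w_j^{AA}$ is obtained from $w_j^D$ by filling two adjacent sites that have $j-1$ particles to their left. This changes $X$ by $(-1)^{j-1}$, so $X(Qw)=N(w)$. Therefore
$$\langle X\rangle_2=\langle N\rangle_1=\tfrac14\langle N^2\rangle_2\ge\frac{\langle N\rangle_2^2}{4P(t)}=\frac1{P(t)}, \tag{13}$$
by the Cauchy-Schwarz inequality. The mean of $X$ over surviving runs is thus at least $P(t)^{-2}$. Since $R\ge X/2$, the last part of Eq. (10) follows. ∎

The expressions for $P(\infty)$ and $q(\infty)$ have the same form as those conjectured, for a different model, in [17].

The identity $q=P$ also accounts, in solvable models, for an exponent observed without explanation in [12]. At $p_c$, let $\gamma$ be the rate at which a lone particle branches. Let $S(t)$ be the probability that the return to $N=1$ then takes longer than $t$. Decomposing at the last exit from $N=1$ gives
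$$1-P(t)=\gamma\int_0^tP(\tau)\,S(t-\tau)\,d\tau .$$
If $P(t)\sim t^{-\delta}$ with $0<\delta<1$, the Laplace transform of $S$ behaves as $\lambda^{-\delta}$ for $\lambda\to0$. Since $S$ is monotone, the Tauberian theorem [21] gives $S(t)\sim t^{-(1-\delta)}$.

We turn to the order parameter. A ring of odd length carries an odd number of particles and cannot empty. Every configuration leads to a one-particle state, and these states communicate by hopping. The steady state is therefore unique.

**Theorem 2.** *In every solvable model, the stationary distribution of $N$ on a ring of odd length $L$ is*
$$\pi_L(N)\propto\binom{L}{(L+N)/2}\,p^{(L+N)/2}(1-p)^{(L-N)/2},\qquad N=1,3,\dots,L. \tag{14}$$

*Proof.* Let $\mu$ be the steady state. By the Lemma, $Q\mu$ is a stationary vector on the ring of $L+1$ sites. On that ring all configurations with particles are transient. Hence $Q\mu$ is a multiple of the pure dimer word.

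On the even ring, give each dimer the sign $(-1)^i$, where $i$ is the number of particles preceding it in the word. For $k\ge1$, let $f_k$ be the sum of these signs if $N=2k$, and zero otherwise. Moving an $A$ from the front of the word to the back reverses $f_k$, and moving a $D$ preserves it. So $f_k$ respects Eq. (7), and $f_k(Q\mu)=0$.

Now take a word $w$ of length $L$, with $N$ particles and $(L-N)/2$ dimers, and apply Eq. (4). The sign of a dimer preceded by $i$ particles is reversed exactly when $j\le i$. Since $N$ is odd, its total contribution to either kind of term is
$$(-1)^i\Big[\sum_{j>i}(-1)^{j-1}-\sum_{j\le i}(-1)^{j-1}\Big]=1 .$$
The new dimer in $w_j^D$ has sign $(-1)^{j-1}$, so the new dimers contribute $N$ in total. Thus
$$f_k(Qw)=\frac{L-N}{2}\,\mathbf 1_{N=2k-1}-r\,\frac{L+N}{2}\,\mathbf 1_{N=2k+1}.$$
Averaging over $\mu$ gives
$$(L-2k+1)\,\pi_L(2k-1)=r\,(L+2k+1)\,\pi_L(2k+1),$$
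and Eq. (14) is the solution of this recursion. ∎

Equation (14) says that $N$ is distributed as the endpoint of an $L$-step random walk, with up-step probability $p$, conditioned to end above zero. Write $\rho_L=\langle N\rangle/L$.

For $p\ge1/2$ the conditioning event has probability at least $1/2$, so the law of large numbers applies. For $p<1/2$ we use the fact that $\langle N\rangle$ increases with $p$. This gives
$$\rho=\lim_{L\to\infty}\rho_L=\max(0,\,2p-1),\qquad\text{so that }\ \beta=1 . \tag{15}$$

Next set $2p-1=x/\sqrt L$. By the central limit theorem, $N/\sqrt L$ converges to a Gaussian of mean $x$ and unit variance, conditioned to be positive. Its moments converge too, since they are all bounded uniformly in $L$. In particular,
$$\sqrt L\,\rho_L\ \to\ x+\frac{e^{-x^2/2}}{\int_{-\infty}^{x}e^{-y^2/2}\,dy}. \tag{16}$$
Comparison with the finite-size scaling form $\rho_L\simeq L^{-\beta/\nu_\perp}g\big((p-p_c)L^{1/\nu_\perp}\big)$ gives $\beta/\nu_\perp=1/2$ and $\nu_\perp=2$. At $p_c$ we also have $\langle N^2\rangle=L$ exactly, and
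$$\langle N^2\rangle/\langle N\rangle^2\to\pi/2 . \tag{17}$$

It remains to compare $n=2$ with larger numbers of offspring. The operators (5) generally contain negative rates, so it is not evident that many solvable models exist. The next theorem shows that solvability excludes no move.

**Theorem 3.** *Fix a compact interval $J\subset(0,1)$ and any finite set of moves with prescribed rates. There is a family of reflection-symmetric solvable models, for $p\in J$, in which each of these moves has at least its prescribed rate. The family has a fixed finite range, and its rates are polynomials in $r$.*

*Proof.* Call a move *available* if some $Q$-exact $G$, with coefficients polynomial in $r$, satisfies $G\ge$ that move at unit rate for all $p\in J$. It suffices to show that every move is available. We can then add multiples of the corresponding operators, add the operator (6), and add the mirror image of the total.

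We use three observations.

- If $u\Rightarrow v$ is available, so is $xuy\Rightarrow xvy$.
- Mirror images of available moves are available. Indeed, reversal $w\mapsto\tilde w$ satisfies $Q\tilde w=(-1)^{|w|-1}\widetilde{Qw}$, so the mirror image of $K(s,V)$ is $K(\tilde s,(-1)^{|s|}\tilde V)$.
- Suppose a $Q$-exact operator consists of available moves with arbitrary coefficients, and of other moves with coefficients positive on $J$. Then the latter are available too. To see this, add large multiples of the operators that dominate the former, and rescale.

We also need two formal series. Let
$$F=\sum_{g\ge0}\frac1{g+1}\binom{2g}{g}r^gD^g,\qquad C=A+AFA+AFAFA+\cdots .$$
The Catalan recursion gives $F=1+rDF^2$. The series $C$ contains every word that begins and ends with $A$, with a positive coefficient. Split it by parity as $C=C_o+C_e$. We claim that
$$QC_o=C_e-r\,(D+DFC_e+C_eFD),\qquad QC_e=r\,(C_oFD-DFC_o). \tag{18}$$

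The terms with an explicit $r$ come from replacing an end particle by $D$. Among the other terms, consider those with $N$ particles in which $Q$ has produced the $i$th gap. Doubling particle $i$ puts the factor $(-1)^{i-1}$ in this gap. Replacing particle $i+1$ by $D$ puts $(-1)^{i-1}rFDF$ there. The sum is $(-1)^{i-1}F$. Summing over $i=1,\dots,N-1$ gives the $N$-particle term of $C$ if $N$ is even, and zero if $N$ is odd. This proves Eq. (18).

We now use induction on the length. The only nontrivial move of length at most 2 is $AA\Rightarrow D$, which is available by Eq. (6).

*Step 1. If all moves shorter than $m\ge3$ are available, so are all moves of length $m$ whose source $s$ begins or ends with $A$.*

By symmetry, let $s$ begin with $A$. The second term of Eq. (5) consists of shorter moves. A move of length $m$ is already available if its source and target share their first or last letter, provided the source still contains an $A$ when that letter is deleted. Three cases remain.

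(i) The source is $s=A\cdots A$ and the target is $DwD$. Take $V=A^{m-1}-AwD$. In $K(s,V)$ the target $DwD$ has coefficient $r$, and all other targets of length $m$ begin or end with $A$.

(ii) The source is $s=A\cdots D$, with at least two particles, and the target is $DwA$. Take $V=A^{m-3}D-AwA$. The target $DwA$ has coefficient $r$, and all other targets of length $m$ begin with $A$ or end with $D$.

(iii) The source is $s=AD^k$ and the target ends with $A$. Let $Z$ be the part of $FC_e$ of length $2k$. Take $V=cD^k-Z$, with $c$ chosen to give zero sum. The targets of length $m$ are given by $AZ-QZ-cs$. By Eq. (18),
$$AFC_e-FQC_e=(C_o-A)+rDF^2C_o-rFC_oFD=FC_o-A-rFC_oFD .$$
So every word of length $m$ that ends with $A$ has a positive coefficient. All other targets end with $D$.

In each case the third observation applies.

*Step 2. If $m\ge3$ is odd and all shorter moves are available, so are all moves of lengths $m$ and $m+1$ whose source begins and ends with $D$.*

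Only targets $A\cdots A$ need treatment, since deleting a common $D$ shortens a move by two. Let $C_m$ be the part of $C$ of length $m$. Put $V=C_m-cDA^{m-2}$, with $c$ chosen to give zero sum. Fix $\lambda>0$ with $\lambda^2>r$ on $J$, and consider
$$\sum_s\lambda^{N(s)}K(s,V),$$
where $s$ runs over the words $D\cdots D$ of length $m+1$ that contain a particle. For these words $a=b=0$.

By Eq. (18), $QV$ equals $C_{m+1}$ plus words that begin or end with $D$. So all the required moves of length $m+1$ have positive coefficients, and the other moves of that length are available.

Among the moves of length $m$, those whose source has an $A$ at either end are available by Step 1. For a source $u=D\cdots D$ with $N$ particles, Eq. (4) shows that the coefficient of $[u\to V]$ is $\lambda^{N+1}-r\lambda^{N-1}$ if $N\ge3$, and $\lambda^2$ if $N=1$. Both are positive. Thus every move $u\Rightarrow A\cdots A$ has a positive coefficient, while $u\Rightarrow DA^{m-2}$ is available. The third observation applies again.

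For odd $m$, Steps 1 and 2 give all moves of length $m$. Step 1 at length $m+1$ then gives the moves of that length not covered by Step 2. This completes the induction. ∎

For any even $n$, applying Theorem 3 to $AD^{n/2}\Rightarrow A^{n+1}$ gives a solvable model in which an isolated particle can produce $n$ offspring. An explicit example for $n=4$ is
$$K\big(ADD,\,(1+r)^2DD-(AA+rD)^2\big)+r^2K(AAD,\,DA-AD)+3rK(AD,\,D-AA)$$
plus its mirror image. On expanding with Eq. (5), the moves with source $AAA$ cancel, and so does $AAD\Rightarrow DAA$. The other negative terms reduce the hopping rate $4r^2$ by at most $3r^2$, and the two-offspring rate $3r$ by at most $2r$.

Theorems 1 and 2 apply to all these models without change. Table 1 compares the resulting exponents with numerical estimates.

## Discussion

In the solvable models, the simple exponents have a common origin: $Q$ maps the odd sector into the even one. It does not constrain the time scale, since $G$ can be any $Q$-exact generator. This fits the numerical finding that $\eta$ and $\beta$ are integers while the dynamic exponent is not a simple fraction [12].

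Two questions remain open. First, we have not computed $\delta$ or $z$, or proved that they exist. The best estimates, $4\delta=1.1488(2)$ and $z=1.14873(2)$, suggest that our inequality is an equality.

Second, the rule simulated in [9] creates odd gaps and is not in our family. Carrying our exponents over to it rests on the usual universality hypothesis. Under that hypothesis, its exponent $\beta$ is exactly 1. The hypothesis also gives a test with no adjustable parameter: in the odd sector of a large critical ring, $N$ should have a half-Gaussian distribution, with the moment ratio $\pi/2$ of Eq. (17).

## Table 1

| | $\delta$ | $\eta$ | $z$ | $\beta$ | $\nu_\perp$ |
|---|---|---|---|---|---|
| Ref. 9 | 0.286(2) | 0.000(1) | 1.147(4) | 0.922(5) | |
| Ref. 11 | 0.2872(2) | 0.0000(2) | 1.1484(3) | 1.020(5) | 2.04(1) |
| Ref. 12 | 0.28719(5) | 0.0000(1) | 1.14873(2) | 1.000 | |
| Solvable models | | $0$ | $\ge4\delta$ | $1$ | $2$ |

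**Table 1:** Numerical estimates for the PC class, and the exact results of the present work. The dynamic exponents of Refs. 11 and 12 have been converted to the convention of Eq. (8) by $z=2/z_{\rm dyn}$.
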